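\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newenvironment{reminder}[1]{\medskip\noindent\textbf{Reminder of #1.}\ \itshape}{\par\smallskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\logstar}{\log^{*}}
\newcommand{\OV}{\textsf{OV}}
\newcommand{\IntOV}{\textsf{$\mathbb{Z}$-OV}}
\newcommand{\IntMaxIP}{\textsf{$\mathbb{Z}$-Max-IP}}

\title{On The Hardness of Exact Maximum Inner Product:\\ A Short Proof via Unit Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two sets of $n$ integer vectors, $\IntMaxIP$ asks for the largest inner product between a vector of the first set and a vector of the second. [Chen, CCC 2018] proved that it needs $n^{2-o(1)}$ time in $2^{O(\logstar n)}$ dimensions, unless the Orthogonal Vectors Conjecture fails. We simplify the proof of this theorem, and also that of its recent strengthening.
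\begin{itemize}
\item \textbf{Hardness in $2^{O(\logstar n)}$ Dimensions.} We replace Chen's recursive encoding by one linear map: cut the Boolean vector into blocks, multiply each block by a fixed unit fraction, add, and clear denominators. The analysis consists of one congruence and one size estimate. The proof is elementary and self-contained, and it also covers Hopcroft's problem, $\ell_2$-Furthest Pair and Bichromatic $\ell_2$-Closest Pair.
\item \textbf{Hardness in $\omega(1)$ Dimensions.} As a separate result, we derive the theorem of [Saha, Xu and Ye, 2026] from the classical existence of totally real fields of bounded root discriminant. The derivation uses the pigeonhole principle in place of prime ideals, valuations and CM fields.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper concerns the complexity of the following problem in very low dimensions.

\begin{defi}[Integer Maximum Inner Product]
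An instance of $\IntMaxIP_{n,d}$ is a pair of sets $A,B\subseteq\Z^d$ of $n$ vectors each. The task is to compute $\max_{u\in A,\,v\in B}u\cdot v$.
\end{defi}

On the same input, Hopcroft's problem ($\IntOV_{n,d}$) asks whether $u\cdot v=0$ for some $u\in A$ and $v\in B$, and Bichromatic $\ell_2$-Closest Pair asks for the minimum of $\|u-v\|$. The $\ell_2$-Furthest Pair problem asks for the diameter of a single set. Orthogonal Vectors ($\OV_{n,d}$) is Hopcroft's problem restricted to $\{0,1\}^d$.

\paragraph*{Hardness of Exact $\IntMaxIP$.}
For fixed $d$, $\IntMaxIP$ can be solved in $n^{2-\Theta(1/d)}$ time~\cite{Yao82,AESW91,Mat92}. The evidence that the saving must vanish as $d$ grows comes from the next conjecture.

\begin{conj}[Orthogonal Vectors Conjecture (OVC)~\cite{Wil05}]
There is no $\eps>0$ such that $\OV_{n,c\log n}$ has an $O(n^{2-\eps})$-time algorithm for every constant $c$.
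\end{conj}

Under OVC, Williams~\cite{Wil18} obtained $n^{2-o(1)}$ lower bounds in $\poly(\log\log n)$ dimensions. Chen~\cite{Che18} reached $2^{O(\logstar n)}$ dimensions by recursive Chinese remaindering. Saha, Xu and Ye~\cite{SXY26} reached every constructible dimension $\omega(1)$, using a good deal of algebraic number theory. Each step made the reduction more involved, so we ask:

\begin{quote}
\emph{How simple can a reduction from $\OV$ to low-dimensional $\IntMaxIP$ be?}
\end{quote}

\subsection{Our Results}

\subsubsection*{Hardness of Exact $\IntMaxIP$ in $2^{O(\logstar n)}$ Dimensions}

Our main contribution is a short proof of Chen's hardness theorem for $\IntMaxIP$, together with its three companions. (The approximation results of~\cite{Che18} are independent of it, and we do not treat them.)

\begin{theo}[Theorems 1.14--1.16 and 1.18 of~\cite{Che18}]\label{theo:main}
Under SETH or OVC, each of $\IntMaxIP$, Hopcroft's problem, $\ell_2$-Furthest Pair and Bichromatic $\ell_2$-Closest Pair needs $n^{2-o(1)}$ time in $50^{\logstar n}$ dimensions, even when all entries are $O(\log n)$-bit integers.
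\end{theo}

The Strong Exponential Time Hypothesis (SETH) implies OVC~\cite{Wil05}, so we work with OVC throughout. All our reductions are deterministic and unconditional.

\subsubsection*{A Linear Dimensionality Reduction for $\OV$}

Theorem~\ref{theo:main} comes from the following statement.

\begin{theo}\label{theo:weights}
For all integers $b\ge1$ and $\ell\ge2$ there are positive integers $a_1,\dots,a_b$, of sum less than $\ell^{5^{\logstar b}\cdot b}$, with the following property. For $x\in\{0,1\}^{b\ell}$ with blocks $x_1,\dots,x_b\in\{0,1\}^\ell$, put
\[
\psi(x):=a_1x_1+\dots+a_bx_b\in\Z^\ell .
\]
Then $\psi(x)\cdot\psi(y)$ determines $x\cdot y$. Finding the weights $a_j$, and recovering $x\cdot y$ from $\psi(x)\cdot\psi(y)$, both take $\poly(b\ell)$ time.
\end{theo}

\paragraph*{Comparison with~\cite{Che18}.}
Theorem~\ref{theo:weights} contains the central reduction of that paper (Theorem~4.1) and its extension to exact inner products (Corollary~A.1). The accepting sets used there are obtained by decoding every integer in range. The base $6$ becomes $5$, and $b$ and $\ell$ need not be large.

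We retain one idea from Chen: use $\logstar b$ scales of moduli, each large enough to hold an inner product from the scale below. Chen implements it by a nonlinear map, defined from the top down, with separate base and recursive constructions. Each level regroups the input into micro-blocks and recomputes Chinese remainder representations. The micro-block length $b'$ has to solve $\ell^{6^{\logstar b'}b'}=b$, and the question of rounding $b'$ is set aside.

Our observation is that the residues need only be correct up to known invertible factors. So no congruences have to be solved when encoding, and all the levels multiply out into the single formula~\eqref{eq:psi}. Its denominators are chosen greedily, which removes the equation for $b'$. A two-line estimate replaces the prime number theorem.

\subsubsection*{Hardness in $\omega(1)$ Dimensions}

We also give a short proof of the stronger theorem of~\cite{SXY26}, in the following form. Padding with zeros yields hardness in every constructible dimension $\omega(1)$.

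\begin{theo}[\cite{SXY26}]\label{theo:const}
Under OVC, for every $\eps>0$ there is a constant $D$ such that none of the four problems of Theorem~\ref{theo:main} has an $O(n^{2-\eps})$-time algorithm in $D$ dimensions with $O(\log n)$-bit entries.
\end{theo}

This second proof is not elementary, because it quotes the Golod--Shafarevich theorem. The proof of Theorem~\ref{theo:main} makes no use of it.

\subsection{Intuition for the Linear Reduction}

\paragraph*{One Scale.}
Take $\ell=b=2$ and $\psi(x)=12\,(x_1/4+x_2/3)=3x_1+4x_2$. Then
\[
\psi(x)\cdot\psi(y)=9\,x_1\cdot y_1+16\,x_2\cdot y_2+12\,(x_1\cdot y_2+x_2\cdot y_1).
\]
Modulo $4$ we read off $x_1\cdot y_1$, and modulo $3$ we read off $x_2\cdot y_2$. Any $b$ pairwise coprime denominators larger than $\ell$ work in this way. However, their product has $\Omega(b\log b)$ bits, and we want close to $b\log\ell$.

\paragraph*{Several Scales.}
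Denominators are cheaper when they share factors. From sets $P_1,\dots,P_h$ we can form $|P_1|\cdots|P_h|$ products $q_1\cdots q_h$, while their common denominator has only $|P_1|+\dots+|P_h|$ factors. If each set lies far above the previous ones, the factors can be peeled off one at a time, largest first. Each set may be exponentially larger than its predecessor, so $\logstar b$ sets are enough, and each costs a constant factor in bit-length per block.

\subsection{Related Works}

\paragraph*{Dimensionality Reduction.}
The plan of encoding $\OV$ by a few large integers and enumerating their inner product is due to Williams~\cite{Wil18}. So, up to small changes, are the reductions in Lemma~\ref{lm:reduce}. Chen also credits Williams with the one-scale use of Chinese remaindering.

\paragraph*{Unit Fractions.}
Bleicher and Erd\H{o}s~\cite{BE75} used products of rapidly increasing primes as denominators to show that the harmonic series has many distinct subsums. Our weights are a bilinear counterpart of theirs.

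\paragraph*{Number Fields.}
Class field towers were brought to this problem in~\cite{SXY26}, following OpenAI's disproof of the unit distance conjecture. We use only the real embeddings of the fields, as does the sum-product construction of~\cite{BSSZ26}. Averaging a cube over a lattice of algebraic integers appears in Lenstra's codes~\cite{Len86}. Rounding to such a lattice in order to multiply coordinatewise appears in homomorphic encryption~\cite{CKKS17}.

\paragraph*{Status of the Hypotheses.}
Refutations of SETH were announced in October 2026. They are not known to refute OVC; see~\cite{Chu26} for an account. We do not use them.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} proves two arithmetic facts. Section~\ref{sec:exact} proves Theorems~\ref{theo:weights} and~\ref{theo:main}. Section~\ref{sec:const} proves the additional Theorem~\ref{theo:const}.

\section{Preliminaries}\label{sec:prelim}

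Logarithms are binary, and $[m]=\{1,\dots,m\}$. Let $\tow(0)=1$ and $\tow(t+1)=2^{\tow(t)}$. Then $\logstar b$ is the least $t$ with $\tow(t)\ge b$. A problem \emph{needs $n^{2-o(1)}$ time} if it has no $O(n^{2-\eps})$-time algorithm for any $\eps>0$.

\subsection{Number Theory}

\begin{lemma}\label{lm:coprime}
For integers $L\ge2$ and $1\le k\le L$, one can find $k$ pairwise coprime integers in $(L,L^2]$ in $\poly(k,\log L)$ time.
\end{lemma}

\begin{proof}
Chebyshev's argument shows that there are at least $L$ primes up to $N=L^2$. Indeed, every prime power dividing $\binom{N}{\lfloor N/2\rfloor}$ is at most $N$, so $2^N/N\le\binom{N}{\lfloor N/2\rfloor}\le N^{\pi(N)}$. If $\pi(N)<L$, this gives $2^L\le L^2$, which is false for $L\ge5$. The cases $L=2,3,4$ are clear.

Find the first $k$ primes by trial division; by the above, they are $O(k^2)$. For each such prime $p$, take its least power exceeding $L$. If $p>L$, this is $p\le L^2$. Otherwise it is at most $pL\le L^2$.
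\end{proof}

The second fact is the easy half of Chinese remaindering.

\begin{lemma}\label{lm:peel}
Let $P$ be a finite set of pairwise coprime positive integers with product $R$, and let $u_q,v_q\in\Z^\ell$ for $q\in P$. From $P$ and the integer
\[
z=\Big(R\sum_{q\in P}\frac{u_q}{q}\Big)\cdot\Big(R\sum_{q\in P}\frac{v_q}{q}\Big),
\]
one can compute $u_q\cdot v_q \bmod q$ for every $q\in P$ in polynomial time.
\end{lemma}

\begin{proof}
We have $z\equiv(R/q)^2\,(u_q\cdot v_q)\pmod q$, and $R/q$ is invertible modulo $q$.
\end{proof}

\section{Hardness of Exact $\IntMaxIP$ and Related Problems}\label{sec:exact}

\subsection{A Linear Dimensionality Reduction for $\OV$}

\begin{reminder}{Theorem~\ref{theo:weights}}
For $b\ge1$ and $\ell\ge2$ there are positive integers $a_1,\dots,a_b$ of sum less than $\ell^{5^{\logstar b}\cdot b}$ such that, with $\psi(x)=\sum_j a_jx_j$, the number $\psi(x)\cdot\psi(y)$ determines $x\cdot y$ for all $x,y\in(\{0,1\}^\ell)^b$. Finding the weights and decoding take $\poly(b\ell)$ time.
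\end{reminder}

\begin{proof}
\textbf{The Map.}
We choose sets of integers $P_1,P_2,\dots$ in turn, and write
\[
S_t:=P_1\times\dots\times P_t,\qquad Q_t:=\prod_{s\le t}\prod_{q\in P_s}q,\qquad L_t:=\ell\,Q_t^2 .
\]
Thus $|S_0|=Q_0=1$ and $L_0=\ell$. While $|S_{t-1}|<b$, let $P_t$ consist of
\[
k_t:=\min\big\{L_{t-1},\ \lceil b/|S_{t-1}|\rceil\big\}
\]
pairwise coprime integers in $(L_{t-1},L_{t-1}^2]$, given by Lemma~\ref{lm:coprime}. Since $k_t\ge2$, this stops after some number $h$ of rounds, and then $b\le|S_h|<2b$. Pad $x$ with zero blocks, index its blocks by $S_h$, and set
\begin{equation}\label{eq:psi}
\boxed{\ \psi(x):=Q_h\sum_{(q_1,\dots,q_h)\in S_h}\frac{x_{q_1,\dots,q_h}}{q_1q_2\cdots q_h}\ }
\end{equation}
For the analysis, let $\psi_t$ be the same expression with $t$ in place of $h$. Each $P_s$ has $\sum_{q\in P_s}1/q\le k_s/L_{s-1}\le1$. Hence the weights of $\psi_t$ are positive integers of sum at most $Q_t$, and
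\begin{equation}\label{eq:range}
0\le\psi_t(x)\cdot\psi_t(y)\le L_t .
\end{equation}

\medskip\noindent\textbf{Decoding.}
We show by induction on $t$ that $\psi_t(x)\cdot\psi_t(y)$ determines $x\cdot y$. The map $\psi_0$ is the identity. For $t\ge1$ and $q\in P_t$, let $x^q$ consist of the blocks of $x$ whose index ends in $q$. Then
\[
\psi_t(x)=\frac{Q_t}{Q_{t-1}}\sum_{q\in P_t}\frac{\psi_{t-1}(x^q)}{q}.
\]
So Lemma~\ref{lm:peel} gives $\psi_{t-1}(x^q)\cdot\psi_{t-1}(y^q)$ modulo $q$. By~\eqref{eq:range} and $q>L_{t-1}$, the residue is the number itself. By induction it determines $x^q\cdot y^q$, and summing over $q$ gives $x\cdot y$.

\medskip\noindent\textbf{Size.}
We have $L_t\le L_{t-1}^{1+4k_t}\le L_{t-1}^{5k_t}$, and therefore
\[
Q_h^2<L_h\le\ell^{5^hk_1\cdots k_h}<\ell^{5^h\cdot2b}.
\]
Every round except the last has $k_t=L_{t-1}$, and always $L_t\ge2^{k_t}$. Thus $k_t\ge\tow(t)$ for $1\le t<h$. If $h\ge1$, it follows that $b>|S_{h-1}|\ge\tow(h-1)$. Hence $h\le\logstar b$, and the weights sum to at most $Q_h<\ell^{5^{\logstar b}\cdot b}$.

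Finally, all numbers have $\poly(b\ell)$ bits, each $k_t$ is at most $b$, and decoding computes at most $h|S_h|$ residues. This gives the time bounds.
\end{proof}

\subsection{From the Reduction to the Four Problems}

Call $\psi:\{0,1\}^d\to\Z^\ell$ an \emph{$(\ell,U)$-encoding} if its entries have absolute value at most $U$ and $\psi(x)\cdot\psi(y)$ determines $x\cdot y$. Its decoder may return anything on integers that are not of the form $\psi(x)\cdot\psi(y)$. The next lemma follows~\cite{Wil18}. We include a proof that keeps all coordinates integral.

\begin{lemma}\label{lm:reduce}
Suppose that an $(\ell,U)$-encoding of $\{0,1\}^d$, with $\ell\log(\ell U)=n^{o(1)}$, can be evaluated and decoded in $n^{o(1)}$ time. Then $\OV_{n,d}$ reduces in $U^2n^{1+o(1)}$ time to at most $2\ell U^2+1$ instances of any one of the four problems of Theorem~\ref{theo:main}. Each instance has $2n$ vectors in all, at most $(\ell+1)^2+1$ dimensions, and $O(\log(\ell U))$-bit integer entries.
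\end{lemma}

\begin{proof}
\textbf{Hopcroft's Problem.}
Let $A,B$ be the $\OV$ instance. For each integer $z$ with $|z|\le\ell U^2$ that decodes to $0$, form the vectors
\[
u=(\psi(x),1)\quad(x\in A),\qquad v=(\psi(y),-z)\quad(y\in B).
\]
Since $u\cdot v=\psi(x)\cdot\psi(y)-z$, one of these instances has an orthogonal pair exactly when $A,B$ does. It remains to convert one such instance into each of the other problems.

\medskip\noindent\textbf{$\IntMaxIP$.}
Use the vectors $u\otimes u$ and $-v\otimes v$. Their inner product is $-(u\cdot v)^2$, so the maximum is $0$ exactly when some pair is orthogonal.

\medskip\noindent\textbf{Closest and Furthest Pair.}
If some $v$ is zero, the answer is yes. Otherwise let $W$ be the largest squared norm in the instance, and consider the unit vectors $\hat u=u\otimes u/\|u\|^2$ and $\hat v=v\otimes v/\|v\|^2$. The product $\hat u\cdot\hat v$ is $0$ if $u\cdot v=0$, and lies in $[W^{-2},1]$ otherwise.

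For Bichromatic Closest Pair use the points $\hat u$ and $-\hat v$, whose squared distance is $2+2\hat u\cdot\hat v$. For Furthest Pair use $(\hat u,1)$ and $(\hat v,-1)$, whose squared distance is $6-2\hat u\cdot\hat v$; two points on the same side have squared distance at most $2$. In both problems, the optimal distances in the yes and no cases differ by at least $1/(3W^2)$. Multiply all coordinates by $7(\ell+1)W^2$ and round down. Scaling makes the gap larger than $2(\ell+1)$, and rounding changes each distance by at most $\ell+1$.
\end{proof}

\subsection{Hardness in $2^{O(\logstar n)}$ Dimensions}

\begin{reminder}{Theorem~\ref{theo:main}}
Under SETH or OVC, the four problems need $n^{2-o(1)}$ time in $50^{\logstar n}$ dimensions with $O(\log n)$-bit integer entries.
\end{reminder}

\begin{proof}
Let $d=c\log n$ for any constant $c$. Take $\ell=6^{\logstar n}$ and $b=\lceil d/\ell\rceil$, and pad the vectors to length $b\ell$. For large $n$ we have $b\le2d/\ell\le n$. So Theorem~\ref{theo:weights} gives an $(\ell,U)$-encoding with
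\[
\log U\le5^{\logstar n}\cdot\frac{2d}{\ell}\cdot\log\ell
=O\big((5/6)^{\logstar n}\cdot\logstar n\cdot c\log n\big)=o(\log n).
\]
Lemma~\ref{lm:reduce} now produces $n^{o(1)}$ instances with $o(\log n)$-bit entries, in at most $(\ell+1)^2+1\le50^{\logstar n}$ dimensions. An $O(n^{2-\eps})$-time algorithm for them, with $0<\eps<1$, would solve $\OV_{n,c\log n}$ in $n^{2-\eps+o(1)}$ time for every $c$. This contradicts OVC.
\end{proof}

The proof of the main theorem is now complete.

\section{Hardness in $\omega(1)$ Dimensions}\label{sec:const}

To remove the factor $5^{\logstar b}$, we quote one classical result.

\begin{theo}[Golod--Shafarevich~\cite{GS64}; see~\cite{Roq67}]\label{theo:GS}
There is an integer $C\ge1$ such that, for every power of two $m\ge2$, some totally real number field of degree $m$ has discriminant at most $C^{2m}$.
\end{theo}

Such fields occur inside the infinite $2$-class field tower of a suitable real quadratic field. Under its $m$ real embeddings, the ring of integers of the field becomes a lattice $\Lambda\subseteq\R^m$. We use three standard properties of it:
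\begin{itemize}
\item[(i)] $\Lambda$ has covolume at most $C^m$;
\item[(ii)] $\Lambda$ is closed under coordinatewise multiplication;
\item[(iii)] $|\alpha_1\alpha_2\cdots\alpha_m|\ge1$ for every nonzero $\alpha\in\Lambda$.
\end{itemize}
The plan is to approximate Boolean vectors by points of $\Lambda$ and keep just one coordinate. By~(iii), one coordinate identifies a lattice point.

\subsection{A Nonuniform Reduction}

A \emph{box} in $[r]^m$ is a set $I\subseteq[m]$ together with a two-element set $E_i\subseteq[r]$ for each $i\in I$. A family $F\subseteq[r]^m$ \emph{shatters} the box if every element of $\prod_{i\in I}E_i$ is the restriction of a member of $F$. We need a known multivalued form of the Sauer--Shelah lemma (see~\cite{HL95}), proved by Pajor's induction.

\begin{lemma}\label{lm:shatter}
Every $F\subseteq[r]^m$ shatters at least $|F|$ boxes.
\end{lemma}

\begin{proof}
For $m=0$, a nonempty $F$ shatters the empty box. For $m\ge1$, split $F$ by its last coordinate into $F_1,\dots,F_r\subseteq[r]^{m-1}$. A box shattered by exactly $j\ge1$ of these families yields $1+\binom j2\ge j$ boxes shattered by $F$: itself, and one extension for each pair of the $j$ values. Sum over boxes and apply induction.
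\end{proof}

\begin{lemma}\label{lm:lattice}
There is an integer $\kappa\ge1$ such that, for all $b\ge1$ and $\ell\ge2$, some $\phi:\{0,1\}^b\to\Z$ makes
\[
\Phi(x^1,\dots,x^\ell):=(\phi(x^1),\dots,\phi(x^\ell))
\]
an $(\ell,\ell^{\kappa b})$-encoding of $\{0,1\}^{b\ell}$.
\end{lemma}

The corresponding lemma of~\cite{SXY26} has the bound $\ell^{O(b\sqrt\ell)}$ and uses several integers per block.

\begin{proof}
Put $r=4C$ and $M=5\ell r$. Let $m=O(b)$ be the least power of two with $2^m\ge r^{2b}$, and take $\Lambda\subseteq\R^m$ as above.

\medskip\noindent\textbf{Choosing Lattice Points.}
By (iii), nonzero points of $\Lambda$ have $\ell_\infty$-norm at least $1$. So each of the $r^m$ cubes $Mf+[0,1)^m$, $f\in[r]^m$, maps injectively into the torus $\R^m/\Lambda$. By (i), some point of the torus lies in at least $(r/C)^m=4^m$ of them. Let $F$ be the set of the corresponding $f$. For $f,f'\in F$, the vector $M(f-f')$ is within $\ell_\infty$-distance $1$ of $\Lambda$.

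Fewer than $2^mr^{2b}\le4^m$ boxes have $|I|<b$. By Lemma~\ref{lm:shatter}, $F$ shatters a box with $|I|\ge b$. After shrinking $I$ and renumbering, we may take $I=[b]$ and $E_i=\{e_i,e_i+g_i\}$ with $1\le g_i<r$. For $u\in\{0,1\}^b$, choose $f^u\in F$ with $f^u_i=e_i+g_iu_i$ for $i\in[b]$. Then choose $\alpha(u)\in\Lambda$ within $\ell_\infty$-distance $1$ of $M(f^u-f^{\mathbf 0})$. We have
\[
\|\alpha(u)\|_\infty\le Mr,\qquad|\alpha(u)_i-Mg_iu_i|\le1\quad(i\in[b]).
\]

\medskip\noindent\textbf{Multiplying.}
Let $\gamma(x,y)=\sum_{s=1}^\ell\alpha(x^s)\alpha(y^s)$, with coordinatewise products. It lies in $\Lambda$ by (ii). For $i\in[b]$,
\[
\Big|\gamma(x,y)_i-M^2g_i^2\sum_{s=1}^\ell x^s_iy^s_i\Big|\le2\ell Mr<M^2/2 .
\]
So $\gamma(x,y)$ determines each sum $\sum_s x^s_iy^s_i$, and hence $x\cdot y$.

\medskip\noindent\textbf{Keeping One Coordinate.}
Put $H=2\ell(Mr)^2$, $N=H^m$ and $\phi(u)=\lfloor N\alpha(u)_1\rfloor$. Then $|\phi(u)|\le NMr=\ell^{O(b)}$, and
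\[
|\Phi(x)\cdot\Phi(y)-N^2\gamma(x,y)_1|\le2\ell NMr .
\]
Suppose $x\cdot y\ne x'\cdot y'$. Then $\gamma(x,y)-\gamma(x',y')$ is a nonzero point of $\Lambda$ of $\ell_\infty$-norm at most $H$. By (iii), its first coordinate has absolute value at least $H^{1-m}=H/N$. Therefore
\[
|\Phi(x)\cdot\Phi(y)-\Phi(x')\cdot\Phi(y')|\ge N(H-4\ell Mr)>0.\qedhere
\]
\end{proof}

\subsection{Making the Reduction Uniform}

We find $\phi$ by exhaustive search on very short blocks, an idea from~\cite[Appendix B]{Che18}. The algorithm never constructs a number field.

\begin{reminder}{Theorem~\ref{theo:const}}
Under OVC, for every $\eps>0$ there is a constant $D$ such that none of the four problems has an $O(n^{2-\eps})$-time algorithm in $D$ dimensions with $O(\log n)$-bit entries.
\end{reminder}

\begin{proof}
We may assume $\eps<1$. By OVC, fix $c$ such that $\OV_{n,d}$ with $d=c\log n$ has no $O(n^{2-\eps/2})$-time algorithm. Let $\ell$ be a constant chosen below, and put $b=\lceil\frac12\log d\rceil$ and $k=\lceil d/(b\ell)\rceil$.

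There are $(2\ell^{\kappa b}+1)^{2^b}=2^{O(\sqrt d\log d)}=n^{o(1)}$ candidates for the map $\phi$ of Lemma~\ref{lm:lattice}. Each can be tested, and its decoding table built, in $2^{O(b\ell)}=\poly(d)$ time. So we find a valid $\Phi$ in $n^{o(1)}$ time.

Put $L=2\ell^{2\kappa b+1}\ge d\ge k$. Lemma~\ref{lm:coprime} gives a set $P$ of $k$ pairwise coprime integers in $(L,L^2]$; let $R$ be their product. Cut the padded vector $x$ into pieces $x_q\in\{0,1\}^{b\ell}$ indexed by $q\in P$, and set
\[
\psi(x):=R\sum_{q\in P}\frac{\Phi(x_q)}{q}.
\]
Each $\Phi(x_q)\cdot\Phi(y_q)$ lies in $[-L/2,L/2]$, so Lemma~\ref{lm:peel} recovers it exactly from $\psi(x)\cdot\psi(y)$. Thus $\psi$ is an $(\ell,U)$-encoding with $U=L^{2k+1}$.

For large $n$ we have $\log U=O((d/\ell)\log\ell)$, with an absolute implied constant. Choose $\ell$ so that $2\ell U^2+1\le n^{\eps/2}$ for large $n$, and let $D=(\ell+1)^2+1$. By Lemma~\ref{lm:reduce}, an $O(n^{2-\eps})$-time algorithm in $D$ dimensions would solve $\OV_{n,d}$ in $O(n^{2-\eps/2})$ time, contrary to the choice of $c$.
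\end{proof}

\section{Future Works}

Two questions separate the elementary reduction from the one based on number fields.
\begin{itemize}
\item Can the weights in Theorem~\ref{theo:weights} have sum $\ell^{O(b)}$, or must every linear encoding lose an unbounded factor in the exponent?
\item Does Lemma~\ref{lm:lattice} have a proof that avoids Theorem~\ref{theo:GS}? An existence proof would be enough to make Theorem~\ref{theo:const} elementary.
\end{itemize}

\end{document}
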